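# Optimal Quantum Speedups for Nonreversible Markov Chains With and Without Time-Reversal

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum walks accelerate Monte Carlo computations with reversible Markov chains. For nonreversible chains, the known speedups either require the time-reversal or converge to a biased target. This study determines the optimal cost of the first approach and gives unbiased alternatives to the second. Given a reversible reference chain whose equilibrium is within a constant factor of the unknown stationary distribution, stationary expectations can be estimated to error $\epsilon$ with $\mathcal O((\sqrt\tau+\tau\sqrt\eta)/\epsilon)$ forward queries. Here $\tau$ is the mixing time and $\eta$ is at most the entropy production per step. If the chain is uniformly elliptic relative to a known reference, the cost falls to $\mathcal O(\sqrt\tau/\epsilon)$, however irreversible the chain is. We prove that both bounds are optimal. For weakly irreversible chains, we also remove the bias without any reference.

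## Main

### 1. Introduction

Many computations in physics and statistics ask for the mean $\pi(f)$ of an observable under the stationary distribution $\pi$ of a Markov kernel $P$. If the chain has mixing time $\tau$, a time average reaches error $\epsilon$ after $\mathcal O(\tau/\epsilon^2)$ steps. When $P$ is reversible, a quantum walk reflects through the coherent state $|\pi\rangle$ in about $\sqrt\tau$ steps [1, 2]. Given a good initial state, amplitude estimation then lowers the total cost to about $\sqrt\tau/\epsilon$ [3, 4].

Systems driven out of equilibrium are not reversible, and their stationary distribution is usually unknown. Claudon, Piquemal and Monmarché [5] proposed two algorithms for nonreversible chains. The first reflects through $|\pi\rangle$ in about $\sqrt{\tau_{\rm rev}\tau}$ steps, where $\tau_{\rm rev}$ is a reversibilization time. It uses the time-reversal $P^\star$, which depends on $\pi$. The second uses only $P$, but it requires an irreversibility parameter $\eta$ to be much smaller than a spectral gap. Its target differs from $|\pi\rangle$ by a bias that a finer spectral filter does not reduce.

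Drif [6] extended both algorithms to annealing schedules, with the same costs per reflection and with the bias remaining at the endpoints. That work also notes that both may need oracles for powers of $P$, which do not follow from the oracle for $P$. Banerjee, Sharma and Soman [7] obtained a tradeoff between drift and fast-forwarding for the biased cycle, whose stationary distribution is uniform. To our knowledge, the best general method that reaches arbitrary precision when $\pi$ is unknown is amplitude estimation on simulated trajectories, at cost $\tilde{\mathcal O}(\tau/\epsilon)$. This leads to the following question.

How much of the quadratic speedup survives when detailed balance is broken?

Our answer consists in:

- finding the optimal cost of the reflection when $P^\star$ is available;
- finding the optimal cost of estimating $\pi(f)$ without $P^\star$, for every $\eta$, given a reference chain;
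- showing that elliptic kernels keep the full quadratic speedup; and
- removing the bias of the second algorithm of [5] for weakly irreversible kernels, with no reference.

The table omits logarithms and treats the quality of the reference and the ellipticity as constants. The number $\gamma_A$ is the gap of $(P+P^\star)/2$, and $b$ bounds $|\ln(P/P^\star)|$ entrywise.

| Access | Task | Earlier cost | This work |
|---|---|---|---|
| $P$ and $P^\star$ | reflection | $\sqrt{\tau_{\rm rev}\tau}$ | $\gamma_A^{-1/2}$, optimal |
| $P$ and a reference | estimation | $\tau/\epsilon$ | $(\sqrt\tau+\tau\sqrt\eta)/\epsilon$, optimal |
| elliptic $P$, known reference | estimation | $\tau/\epsilon$ | $\sqrt\tau/\epsilon$, optimal |
| $P$ alone, $b\ll\sqrt{\gamma_A}$ | estimation | $\tau/\epsilon$, or biased | $\gamma_A^{-1/2}\epsilon^{-1-\mathcal O(b/\sqrt{\gamma_A})}$ |

The main idea is to write the Poisson equation of the chain as a first-order system. The cost is then governed by the gradient of its solution, of size $\sqrt\tau$, and by the stationary current, of size $\sqrt\eta$.

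Our estimation routine builds on the effective spectral gap lemma [8] and on kernel projections of augmented matrices [9, 10]. Gradient factorizations are standard for reversible chains [11, 12]. The projection on the gradient fields of a known graph comes from span programs for undirected connectivity [13, 14]. The new step is to apply these tools to a nonsymmetric generator whose invariant measure is unknown.

### 2. Technical background

*a. Markov chains.* Let $P$ be an ergodic kernel on a finite set $\mathbb S$ with at least two states. Its stationary flow is $F(x,y)=\pi(x)P(x,y)$, and $P^\star(x,y)=F(y,x)/\pi(x)$. Let $d(t)=\max_x d_{TV}(P^t(x,\cdot),\pi)$. The mixing time $\tau$ is the first $t$ with $d(t)\le1/4$, and $d(t)\le2^{-\lfloor t/\tau\rfloor}$ [15].

The gap $\gamma(\cdot)$ of a reversible kernel is one minus its second largest eigenvalue. The pseudo-spectral gap [16] is $\gamma_\infty=\max_{k\ge1}\gamma(P^k(P^\star)^k)/k$, and $\tau_{\rm rev}$ is the least maximizer.

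Write $|\pi\rangle=\sum_x\sqrt{\pi(x)}|x\rangle$. The flat and curved discriminants of [5] are $D(x,y)=\sqrt{P(x,y)P(y,x)}$ and $\mathcal D(x,y)=F(x,y)/\sqrt{\pi(x)\pi(y)}$. The irreversibility parameter used there is

$$\eta=1-\langle\pi|D|\pi\rangle=\frac12\sum_{x,y}\left(\sqrt{F(x,y)}-\sqrt{F(y,x)}\right)^2.\tag{1}$$

It is a squared Hellinger distance, so it is at most the entropy production $\sum_{x,y}F(x,y)\ln(F(x,y)/F(y,x))$.

*b. The Poisson equation.* For real $f$, the function $g=\sum_{t\ge0}(P^tf-\pi(f))$ solves $(1-P)g=f-\pi(f)$. Set

$$\tau_f=\sum_{t\ge0}\mathrm{Cov}_\pi(f(X_0),f(X_t))=\langle g,(1-P)g\rangle_\pi=\frac12\sum_{x,y}F(x,y)(g(x)-g(y))^2.\tag{2}$$

The integrated autocorrelation time $\tau_{\rm int}$ is the maximum of $\tau_f/\mathrm{Var}_\pi(f)$. It equals $1/\gamma_A$ for reversible kernels. If $0\le f\le1$, summing the bound on $d(t)$ gives $\|g\|_\infty\le2\tau$ and $\tau_f\le2\tau$. The Methods also recall why

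$$\tau_{\rm int}\le\min(6\tau,1/\gamma_A),\qquad\gamma_\infty\ge1/(6\tau).\tag{3}$$

*c. Projected unitary encodings.* A projected unitary encoding (PUE) of a matrix $B$ is a unitary having $B$ as a block. PUEs are closed under adjoints, products and normalized linear combinations. We use two results from [17].

- **(Q1)** Let $\upsilon$ be a real even or odd polynomial of degree $n$, bounded by $1$ on $[-1,1]$. Then $\mathcal O(n)$ uses of a PUE of $B=\sum_is_i|l_i\rangle\langle r_i|$ give a PUE of $\upsilon(\sqrt{B^\dagger B})$ in the even case, and of $\sum_i\upsilon(s_i)|l_i\rangle\langle r_i|$ in the odd case.
- **(Q2)** Suppose that $\sqrt{B^\dagger B}$ has no eigenvalue in $(\delta/2,\delta)$. Then $\mathcal O(\delta^{-1}\log(1/\epsilon))$ uses apply any chosen phase to its spectral subspace for $[0,\delta/2]$, up to error $\epsilon$.

*d. Access to the chain.* For a kernel $K$, let $U_K$ be a unitary implementing the isometry $\square_K|x\rangle=\sum_y\sqrt{K(x,y)}|x,y\rangle$. Let $S$ swap the two registers.

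A *reference* for $P$ is an irreducible kernel $K$, reversible with respect to a distribution $\nu$, such that

$$P(x,y)=K(x,y)\,r(x,y)\quad(x\ne y),\qquad0\le r\le1.$$

Thus $K$ proposes moves and $P$ accepts them with arbitrary probabilities. Typically $\nu$ is uniform or is the equilibrium of the undriven system. The *edges* are the pairs $x\ne y$ with $K(x,y)>0$, and we set $r=0$ elsewhere. If only $P\le cK$ holds off the diagonal, one first slows $P$ down by the factor $c$, which preserves $\pi$.

Let $h=\pi/\nu$. We measure the quality of the reference by $\chi=\|h\|_{L^2(\nu)}$, or by $\kappa=h_+/h_-$, where $h_-\le h\le h_+$ are known bounds. A *query* is a use of $U_K$ or of an oracle evaluating $r$. A *preparation* is a use of a circuit for $|\nu\rangle$ and of an oracle evaluating $f$.

Inverse and controlled oracles are allowed. The algorithms are given bounds on the parameters appearing in their cost. To *estimate* $\pi(f)$, with $0\le f\le1$, means to reach error $\epsilon<1/2$ with probability at least $2/3$.

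### 3. Reflections from the additive reversibilization

Suppose first that $U_P$ and $U_{P^\star}$ are available, and let $E=(\square_P-S\square_{P^\star})/2$. Since $\square_P^\dagger S\square_{P^\star}=\mathcal D$,

$$E^\dagger E=H/2,\qquad H=1-(\mathcal D+\mathcal D^\dagger)/2.$$

The kernel of $H$ is spanned by $|\pi\rangle$ and its next eigenvalue is $\gamma_A$, so (Q2) gives the reflection. This circuit is essentially that of [2] applied to the lazy chain. The point of Proposition 1 is that neither the powers of $P$ used in [5] nor any other construction can improve on it in general. A related comparison of gaps appears in [18].

**Proposition 1.** *The reflection $2|\pi\rangle\langle\pi|-1$ can be implemented to error $\epsilon$ with $\mathcal O(\gamma_A^{-1/2}\log(1/\epsilon))$ uses of $U_P$ and $U_{P^\star}$. Moreover:*

1. *Every ergodic kernel satisfies $1/\gamma_A\le12\,\tau_{\rm rev}\tau$.*
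2. *There are lazy kernels with $\gamma_A\to0$ and $\sqrt{\tau_{\rm rev}\tau}=\Omega(1/\gamma_A)$.*
3. *For small $\gamma$, a circuit with error $10^{-3}$ on all kernels with $\gamma_A\ge\gamma$ needs $\Omega(\gamma^{-1/2})$ uses.*

### 4. The stationary current and the cost of irreversibility

From now on, $P^\star$ is unavailable. The number $\pi(f)$ is the only $\lambda$ for which $f-\lambda$ lies in the range of $1-P$. The following lemma finds such a number without any assumption on the condition number.

**Lemma 1.** *Let a real matrix $A$ and real column vectors $p,q$ be given by PUEs. Suppose that there exist $\lambda\in[0,1]$ and real vectors $\xi,\zeta$ with*

$$A\xi=p-\lambda q,\qquad A^\dagger\zeta=0,\qquad\langle\zeta,q\rangle=1.$$

*If $\|\xi\|\le W$ and $\|\zeta\|\le Y$ for known $W,Y\ge1$, then $\lambda$ can be estimated with $\mathcal O(WY/\epsilon)$ uses of $A$ and $\mathcal O(Y/\epsilon)$ uses of $p$ and $q$.*

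Applied directly to $1-P$, the lemma gives a cost of order $\tau/\epsilon$, because $g$ has size $\tau$. By (2), the gradient of $g$ only has size $\sqrt\tau$. We therefore treat the gradient as a separate unknown, as in mixed finite element methods.

For a function $u$ on $\mathbb S$, write $\hat u=\sum_x\sqrt{\nu(x)}u(x)|x\rangle$. By reversibility of $K$, the operator $\nabla=(1-S)\square_K$ satisfies

$$\langle x,y|\nabla\hat u\rangle=\sqrt{\nu(x)K(x,y)}\,(u(x)-u(y)).$$

Regard functions of $(x,y)$ as diagonal operators, with the convention $0/0=0$. Define

$$\rho(x,y)=r(x,y)+r(y,x),\qquad G=\sqrt\rho\,\nabla,\qquad M=\square_K^\dagger\frac r{\sqrt\rho}\,\frac{1-S}2.$$

Since $G\hat u$ is antisymmetric under $S$,

$$MG\hat u=\square_K^\dagger\,r\,\nabla\hat u=\widehat{(1-P)u}.\tag{4}$$

Let $J=M^\dagger\hat h$. For $x\ne y$, its entries are

$$J(x,y)=\frac{F(x,y)-F(y,x)}{2\sqrt{c(x,y)}},\qquad c(x,y)=\nu(x)P(x,y)+\nu(y)P(y,x).\tag{5}$$

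Thus $J$ is the rescaled stationary current. It is divergence-free, meaning $G^\dagger J=0$, because $\langle J,G\hat u\rangle=\pi((1-P)u)=0$ for every $u$.

For a weight $0<w\le1$, set

$$A=\begin{pmatrix}M&0\\w&-G\end{pmatrix},\qquad\xi=\begin{pmatrix}G\hat g\\w\hat g\end{pmatrix},\qquad\zeta=\begin{pmatrix}\hat h\\-J/w\end{pmatrix}.\tag{6}$$

The equations of Lemma 1 hold with $p=(\hat f,0)$, $q=(\hat1,0)$ and $\lambda=\pi(f)$. A PUE of $A/5$ takes $\mathcal O(1)$ queries, and PUEs of $p$ and $q$ take $\mathcal O(1)$ preparations. The unknown $\pi$ enters only the analysis.

A small weight suppresses the large component $\hat g$, at the price of enlarging $J/w$. Balancing these two terms gives Proposition 2. Its second part uses the driving strength $a\in[0,1]$, defined without reference to $\pi$ by

$$a^2=\max_x\sum_yK(x,y)\frac{(r(x,y)-r(y,x))^2}{\rho(x,y)}.$$

**Proposition 2.** *For every ergodic kernel with a reference, $\pi(f)$ can be estimated with*

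$$\mathcal O\left(\sqrt\kappa\,\frac{\sqrt\tau+\tau\sqrt\eta}{\epsilon}\right)$$

*queries and $\mathcal O(\sqrt\kappa/\epsilon)$ preparations. It can also be estimated with $\mathcal O(\chi(\sqrt\tau+a\tau)/\epsilon)$ queries and $\mathcal O(\chi/\epsilon)$ preparations.*

For bounded $\kappa$, the speedup is fully quadratic when $\eta=\mathcal O(1/\tau)$. This regime is the counterpart of reversibility on $\pi$-average in [5], and there is now no bias. A gain over $\tau/\epsilon$ persists for all $\eta\ll1$. One-way transitions are allowed, and $D$ need not be primitive.

The second bound needs no pointwise control of $h$, and $\chi$ can be bounded from known quantities. Let $\gamma_0$ be the gap of the reversible kernel with acceptance probabilities $\rho/2$. We show in the Methods that $a^2\le\gamma_0/2$ implies $\chi\le\sqrt2$.

### 5. A full quadratic speedup for elliptic kernels

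The second row of (6) only enforces that the first unknown is a gradient. When the reference is known, this constraint can be imposed directly. Let $\Pi$ be the orthogonal projector on the range of $\nabla$. It depends on $K$ alone, so it requires no evaluation of $r$.

Call $P$ *$\alpha$-elliptic* if $\rho\ge\alpha>0$ on every edge. Each edge of the reference must then be used in at least one direction, which still allows totally asymmetric dynamics. By (4), the matrix $B=\square_K^\dagger\,r\,\Pi$ satisfies

$$B\nabla\hat g=\hat f-\pi(f)\hat1,\qquad B^\dagger\hat h=0.\tag{7}$$

Neither $\|\hat g\|$ nor the current affects the cost of this system. Define the unit vector $|\pi_\nu\rangle=\hat h/\chi$. It equals $|\pi\rangle$ when $\nu=\pi$, and has amplitudes proportional to $\pi(x)$ when $\nu$ is uniform.

**Proposition 3.** *Let $P$ be $\alpha$-elliptic, and count both queries and uses of a PUE of $\Pi$.*

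1. *Estimating $\pi(f)$ costs $\mathcal O(\sqrt{\kappa(1+\tau_f/\alpha)}/\epsilon)$, which is $\mathcal O(\sqrt{\kappa\tau/\alpha}/\epsilon)$, together with $\mathcal O(\sqrt\kappa/\epsilon)$ preparations.*
2. *Reflecting through $|\pi_\nu\rangle$ to error $\epsilon$ costs $\mathcal O(\sqrt{\kappa\tau_{\rm int}/\alpha}\,\log(1/\epsilon))$.*

For constant $\kappa$ and $\alpha$, (3) bounds the scale of this reflection by $\mathcal O(\min(\sqrt\tau,\gamma_A^{-1/2}))$. The acceleration due to nonreversibility and the quantum acceleration therefore combine.

The projector has a small circuit when $K$ is a symmetric random walk on an abelian group, with increments $e$ of probabilities $k_e$. Label edges by $(x,e)$. For a character $\psi$,

$$\nabla\hat\psi=\hat\psi\otimes\sum_e\sqrt{k_e}\,(1-\psi(e))|e\rangle.$$

After a Fourier transform, $\Pi$ is thus a controlled projection of the increment register. For the nearest-neighbor walk on $\mathbb Z_n^d$, its gate count is polynomial in $d$, $\log n$ and the number of digits of precision.

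As an example, consider a run-and-tumble particle in a heterogeneous medium, with states $(x,v)\in\mathbb Z_n\times\{\pm1\}$. It moves to $(x+v,v)$ with a probability in $[1/8,1/4]$, reverses $v$ with a probability in $[1/(4n),1/(2n)]$, and otherwise waits. These probabilities may depend arbitrarily on the state. Let $K$ move each way with probability $1/4$ and reverse $v$ with probability $1/(2n)$. Then $\alpha=1/2$.

A reversal occurs within mean time $4n$, and the particle completes a lap before the next one with probability at least $(1+4/n)^{-n}\ge e^{-4}$. All mean hitting times are therefore $\mathcal O(n)$. Mean return times are $\Omega(n)$, since a return after a move needs a lap or a reversal. Hence $\kappa=\mathcal O(1)$. Also $\tau_f=\mathcal O(n)$, because $|g(x)-g(y)|$ is at most the mean hitting time of $y$ from $x$.

Estimation thus costs $\mathcal O(\sqrt n/\epsilon)$, although the graph has diameter of order $n$. The diameter barrier discussed in [5] does not apply, because $\Pi$ and the preparation of $|\nu\rangle$ are global operations.

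### 6. Optimality

Two families of chains, constructed in the Methods, show that these estimation costs cannot be improved. The first hides a parity in long loops with a tunable drift. The second hides the bias of a coin in the drift along a path. Both bounds hold even when every operation that depends only on the reference is free.

**Proposition 4.** *Let $\tau_0\ge512$, $\eta_0\in[0,1]$ and $\epsilon\le1/200$. Consider estimation of $\pi(f)$ for kernels with $\kappa\le2$ and $\tau\le\tau_0$.*

1. *Under the promise $\eta\le\eta_0$, quantum algorithms need $\Omega((\sqrt{\tau_0}+\tau_0\sqrt{\eta_0})/\epsilon)$ queries. This remains true if $U_P$ and $U_{P^\star}$ may also be queried.*
2. *Under the promise of $1/2$-ellipticity, quantum algorithms need $\Omega(\sqrt{\tau_0}/\epsilon)$ queries and classical algorithms need $\Omega(\tau_0/\epsilon^2)$.*

### 7. Removing the bias of the flat discriminant without a reference

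Suppose finally that we only have $U_P$ and an oracle evaluating the entries of $P$. Consider the matrices with entries $D(x,y)(P(x,y)/P(y,x))^s$, which are the tilted operators of Lebowitz and Spohn [19]. At $s=0$ this is the flat discriminant, and at $s=1/2$ it is $P$.

For imaginary $s$, the matrix is Hermitian and is encoded by a Szegedy walk whose swap carries a phase. We measure $f$ in its leading eigenvector for several imaginary values of $s$ and extrapolate to $s=1/2$. This follows the imaginary chemical potential method of lattice field theory [20], with a standard Chebyshev error analysis [21].

**Proposition 5.** *Suppose that $e^{-b}P\le P^\star\le e^bP$ entrywise, with $0<b\le\sqrt{\gamma_A}/3000$. Given a circuit preparing a state of overlap at least $1/2$ with $|\pi\rangle$, one can estimate $\pi(f)$ with*

$$\tilde{\mathcal O}\left(\gamma_A^{-1/2}\,\epsilon^{-1-\mathcal O(b/\sqrt{\gamma_A})}\right)$$

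*oracle calls. The tilde hides powers of $\log|\mathbb S|$ and $\log(1/\epsilon)$.*

### 8. Discussion

*a. Summary.* With the time-reversal, the optimal cost of the reflection is set by the additive reversibilization, and taking powers of the kernel brings no further gain. Without it, a good reference allows estimation at cost $\Theta((\sqrt\tau+\tau\sqrt\eta)/\epsilon)$. The parameter that controls the bias in [5] thus becomes a parameter of the running time. For elliptic kernels on a known reference, irreversibility has no cost, and the separation from classical algorithms is exactly quadratic.

*b. Research directions.* The forward-only algorithms estimate expectations. They do not sample from $\pi$, and we do not know whether sampling has the same cost. The factors $\kappa$ and $\chi$ can grow exponentially with the size of a strongly driven system, which motivates the search for adaptive references. Proposition 5 avoids these factors, but its pointwise hypothesis is stronger than a condition on $\pi$-average. Efficient circuits for $\Pi$ on other geometries would also widen the practical scope of Proposition 3.

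## Methods

### a. Mixing times and spectral gaps

The operator $u\mapsto P^tu-\pi(u)$ has norm at most $2d(t)$ on $L^\infty$ and at most $2$ on $L^1(\pi)$. By interpolation, the norm of $P^t$ on centered functions of $L^2(\pi)$ is at most $\min(1,2\sqrt{d(t)})$.

Summing over $t$ gives $\tau_{\rm int}\le6\tau$. At $t=3\tau$ the squared norm is at most $1/2$, so $\gamma_\infty\ge1/(6\tau)$. Finally, $\gamma_A\|g\|_\pi^2\le\tau_f\le\|g\|_\pi\sqrt{\mathrm{Var}_\pi f}$ gives $\tau_{\rm int}\le1/\gamma_A$. This proves (3).

**Proof of Proposition 1, items 1 and 2.** Let $v$ be a centered unit eigenfunction of $(P+P^\star)/2$ with eigenvalue $1-\gamma_A$. Since $\|v-P^kv\|_\pi^2\ge0$,

$$\gamma(P^k(P^\star)^k)\le1-\|P^kv\|_\pi^2\le2\langle v,(1-P^k)v\rangle_\pi=\mathbb E_\pi(v(X_k)-v(X_0))^2.\tag{8}$$

Each of the $k$ increments has mean square $2\gamma_A$, so the last term is at most $2k^2\gamma_A$. Taking $k=\tau_{\rm rev}$ gives $\gamma_\infty\le2\tau_{\rm rev}\gamma_A$, and item 1 follows from (3).

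For item 2, let $1/\delta\ge2$ be an integer and $\mathbb S=\{0,1\}^n$. With probability $\delta$, the chain deletes the first bit and appends a fair bit. Otherwise it waits. It is exactly uniform after $n$ shifts, so $\Omega(1/\delta)\le\tau\le4n/\delta$. Its additive gap is $\delta\gamma_n$, where $\gamma_n>0$ does not depend on $\delta$. The test function $\sum_i\min(i,n+1-i)(-1)^{x_i}$ shows that $\gamma_n=\mathcal O(n^{-2})$.

Since $\|1-P\|\le2\delta$, we have $\|(1-P^k)-k(1-P)\|\le2k^2\delta^2$. Then (3) and (8) give

$$\frac\delta{24n}\le\gamma_\infty\le2\delta\gamma_n+4\tau_{\rm rev}\delta^2.$$

Fix $n$ such that $2\gamma_n\le1/(48n)$. As $\delta\to0$, both $\tau_{\rm rev}$ and $\tau$ are $\Omega(1/\delta)=\Omega(1/\gamma_A)$. Item 3 is proved in paragraph d. **End of proof.**

### b. The estimation routine

For odd $n$, let $\Phi_n(s)=(T_n(s)/(ns))^2$, where $T_n$ is the Chebyshev polynomial. This is an even polynomial with $\Phi_n(0)=1$ and $0\le\Phi_n(s)\le\min(1,(ns)^{-2})$ on $[-1,1]$. Writing $s=\sin\theta$, it is the square of

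$$\frac{\sin n\theta}{n\sin\theta}=1-\frac2n\sum_{|j|<n/2}\sin^2(j\theta)\ge1-\frac{n^2s^2}6.$$

Hence $\Phi_n\ge2/3$ on $[0,1/n]$. The odd polynomial $\phi_n(s)=\frac n2\int_0^s\Phi_n$ therefore satisfies

$$\tfrac13\min(ns,1)\le\phi_n(s)\le1\qquad(0\le s\le1).$$

**Proof of Lemma 1.** We first reduce to a solution of constant norm. Let $n$ be the least odd integer with $n\ge W$. Apply $\phi_n$ to the singular values of $A$ by (Q1). The resulting matrix $A'$ costs $\mathcal O(W)$ uses of $A$ and has the same range, so $A'^\dagger\zeta=0$.

Multiply the component of $\xi$ at each singular value $s>0$ by $s/\phi_n(s)\le3\max(1/n,s)$, and discard its component in the kernel. This gives $\xi'$ with $A'\xi'=A\xi$. Since $\|A\xi\|\le2$,

$$\|\xi'\|^2\le9\left(\|\xi\|^2/n^2+\|A\xi\|^2\right)\le45.$$

Now suppose that we know $\lambda_0\in[0,1]$ and $\Delta\le1$ with $|\lambda-\lambda_0|\le\Delta$. Put $t=(\lambda-\lambda_0)/\Delta$. We have a PUE of

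$$C=\tfrac14\begin{pmatrix}A'&p-\lambda_0q&\Delta q\end{pmatrix}.$$

Let $e_1,e_2$ be the basis vectors for its last two columns. For odd $N$, define $z=\Phi_N(\sqrt{C^\dagger C})e_1$ and $z_i=\langle e_i,z\rangle$.

The vector $(-\xi',1,-t)$ lies in $\ker C$ and has squared norm at most $47$. The operator $\Phi_N(\sqrt{C^\dagger C})$ dominates the projector on $\ker C$, so $z_1\ge1/47$. Also $\|Cz\|\le\max_{0\le s\le1}s\Phi_N(s)\le1/N$. The hypotheses imply $\langle\zeta,p\rangle=\lambda$, whence

$$\Delta|tz_1+z_2|=4|\langle\zeta,Cz\rangle|\le4Y/N.$$

For $N\ge752Y/\Delta$, it follows that $|t+z_2/z_1|\le1/4$.

By (Q1), $z_1$ and $z_2$ are entries of a unitary built from $\mathcal O(N)$ uses of $C$. With failure probability $\delta$, $\mathcal O(\log(1/\delta))$ Hadamard tests determine them to a small constant accuracy, and so determine $z_2/z_1$ within $1/4$. We then know $\lambda$ within $\Delta/2$, and clip the new estimate to $[0,1]$.

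Start from $\lambda_0=1/2$. Run rounds $i=1,\dots,I=\lceil\log_2(1/\epsilon)\rceil$ with $\Delta=2^{-i}$ and $\delta=2^{i-I}/6$. The total failure probability is at most $1/3$. The number of uses of $C$ is $\mathcal O(\sum_iY2^i(I-i+1))=\mathcal O(Y/\epsilon)$. **End of proof.**

### c. Gradients and currents

**Proof of Proposition 2.** Let $F^T(x,y)=F(y,x)$. Off the diagonal, the weight in (5) satisfies $(F+F^T)/h_+\le c\le(F+F^T)/h_-$. By (2),

$$\|G\hat g\|^2=\sum_{x\ne y}c(x,y)(g(x)-g(y))^2\le4\tau_f/h_-.\tag{9}$$

By (1) and (5),

$$\|J\|^2\le\frac{h_+}4\sum\frac{(F-F^T)^2}{F+F^T}\le\frac{h_+}2\sum\left(\sqrt F-\sqrt{F^T}\right)^2=h_+\eta.$$

Moreover $\|\hat h\|^2=\pi(h)\le h_+$, $\|\hat g\|\le2\tau$ and $h_-\le1$. Choosing $w^2=\max(\eta,1/\tau)$ in (6) gives

$$\|\zeta\|^2\le2h_+,\qquad\|\xi\|^2\le(12\tau+4\eta\tau^2)/h_-.$$

Lemma 1, applied to $A/5$ and $5\xi$, yields the first bound.

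For the second, write $r=\rho/2+(r-r^T)/2$. Then

$$M^\dagger=\frac G4+\frac{1-S}4\,\frac{r-r^T}{\sqrt\rho}\,\square_K,$$

and the last operator has norm at most $a/2$. By (4), every real $u$ satisfies

$$\langle u,(1-P)u\rangle_\nu\ge\tfrac14\|G\hat u\|^2-\tfrac a2\|\hat u\|\|G\hat u\|.$$

For $u=h$, the left side is zero. Hence $\|G\hat h\|\le2a\chi$, and $\|J\|\le\|G\hat h\|/4+a\chi/2\le a\chi$. For $u=g$, the left side is at most $2\tau$, so $\|G\hat g\|\le\sqrt{8\tau}+4a\tau$.

With $w=\max(a,\tau^{-1/2})$, we obtain $\|\zeta\|^2\le2\chi^2$ and $\|\xi\|=\mathcal O(\sqrt\tau+a\tau)$. Lemma 1 concludes. **End of proof.**

The Poincaré inequality for the kernel with acceptance probabilities $\rho/2$ reads $\gamma_0\mathrm{Var}_\nu(u)\le\|G\hat u\|^2/4$. At $u=h$ it gives $\gamma_0(\chi^2-1)\le a^2\chi^2$, which proves the criterion stated after Proposition 2.

**Proof of Proposition 3.** Ellipticity and (9) give $\|\nabla\hat g\|^2\le4\tau_f/(\alpha h_-)$ for every real $f$. Item 1 follows from (7) and Lemma 1, with $\xi=\nabla\hat g$ and $\zeta=\hat h$.

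For item 2, let $\hat f$ be a real unit vector orthogonal to $\hat h$. Then $\pi(f)=0$ and $\tau_f\le\tau_{\rm int}h_+$. By (7),

$$1=\langle B^\dagger\hat f,\nabla\hat g\rangle\le\|B^\dagger\hat f\|\sqrt{4\kappa\tau_{\rm int}/\alpha}.$$

So the kernel of the real matrix $B^\dagger$ is spanned by $\hat h$, and its nonzero singular values are at least $\sqrt{\alpha/(4\kappa\tau_{\rm int})}$. Apply (Q2) to $B^\dagger$. **End of proof.**

### d. Lower bounds

We use two known query bounds. Computing the parity of $N$ bits with bounded error takes at least $N/2$ quantum queries [22]. Distinguishing bit strings of mean $1/2$ from those of mean $1/2+\delta$ takes $\Omega(1/\delta)$ quantum queries [23].

**Proof of Proposition 4, item 1.** Set

$$\beta=\sqrt{\eta_0},\qquad\ell=\left\lfloor\max\left(\sqrt{\tau_0/512},\,\beta\tau_0/128\right)\right\rfloor,\qquad m=\left\lfloor\frac1{200\epsilon}\right\rfloor,\qquad n=3\ell.$$

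The input consists of strings $z_1,\dots,z_m\in\{0,1\}^\ell$. Let $t_i\in\{0,1\}^{n-1}$ be the concatenation of $z_i$, then $\ell-1$ zeros, then $z_i$ again.

*The chain.* The states are a hub $o$ and the triples $(i,k,s)$ with $1\le i\le m$, $1\le k\le n$ and $s\in\{0,1\}$. The arrows

$$o\to(i,1,s),\qquad(i,k,s)\to(i,k+1,s\oplus t_{i,k}),\qquad(i,n,s)\to o$$

form $2m$ loops through $o$. The loop entering at $(i,1,s)$ leaves at $(i,n,s)$. Give this loop and its nonhub states the weight $\omega=1+s$, and let $\omega(o)=27mn$. For an arrow $x\to y$ on a loop of weight $\omega$, set

$$P(x,y)=\frac{(1+\beta)\omega}{8\omega(x)},\qquad P(y,x)=\frac{(1-\beta)\omega}{8\omega(y)}.$$

The remaining probability is put on the diagonal. The flow $\omega(x)P(x,y)$ is a sum of circulations, so $\pi(x)=\omega(x)/(30mn)$ and $\pi(o)=9/10$. Time-reversal replaces $\beta$ by $-\beta$, and $\eta\le1-\sqrt{1-\beta^2}\le\eta_0$.

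*The reference.* From $(i,k,s)$, let $K$ move to each existing state $(i,k\pm1,s')$ with probability $1/4$. For $x$ at level $k=1$ or $k=n$, set $K(x,o)=1/2$ and $K(o,x)=1/(36mn)$. The hub otherwise waits. This kernel is reversible for the weights $27mn$ at the hub and $3/2$ elsewhere. Thus $2/3\le h\le4/3$, and $P\le K$ off the diagonal.

The reference and the hub rows of $P$ and $P^\star$ do not depend on the input. Every other row depends on at most two input bits. Each oracle can therefore be simulated with $\mathcal O(1)$ input queries.

*The mixing time.* Until the hub is reached, $k$ has mean increment $\beta/4$ and $k^2$ has mean increment at least $1/4$. By optional stopping, the mean hitting time of $o$ is at most $T=\min(16\ell/\beta,64\ell^2)$.

Stationarity gives $\pi(o)(1-P^t(o,o))\le1/10$, so $P^t(o,o)\ge8/9$ for all $t$. By Markov's inequality, $P^t(x,o)\ge\frac67\cdot\frac89>\frac34$ for all $x$ and all $t\ge7T$. Hence $\tau\le8T\le\tau_0$.

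*The reduction.* Let $f$ be the indicator of the states $(i,k,1)$ with $\ell<k\le2\ell$. Such a state has weight $2-\sigma_i$, where $\sigma_i$ is the parity of $z_i$. Therefore

$$\pi(f)=\frac{2m-\sum_i\sigma_i}{90m}.$$

Since $\epsilon<1/(180m)$, an estimate reveals $\sum_i\sigma_i$, and hence the parity of all $m\ell$ bits. This requires $\Omega(m\ell)$ queries. **End of proof.**

**Proof of Proposition 1, item 3.** Use the same chain with $m=1$ and arbitrary $\ell$ and $\beta$. Its additive reversibilization is the chain with $\beta=0$, which has mixing time at most $512\ell^2$. By (3), $1/\gamma_A\le3072\ell^2$.

The overlap $\langle\pi|\nu\rangle\ge9/10$ does not depend on the input, while $\langle\hat f|\pi\rangle=\sqrt{3(2-\sigma_1)/2}/90$. The matrix element $\langle\hat f|(2|\pi\rangle\langle\pi|-1)|\nu\rangle$ therefore changes by more than $10^{-2}$ with $\sigma_1$. A constant number of approximate reflections determines this parity by Hadamard tests, so each costs $\Omega(\ell)$. Take $\ell=\lfloor(3072\gamma)^{-1/2}\rfloor$. **End of proof.**

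**Proof of Proposition 4, item 2.** Let $L$ be the largest even integer with $40L^2\le\tau_0$. Set $1/\delta=\lfloor L/(11\epsilon)\rfloor$, so that $11\epsilon\le\delta L\le1/3$. Let $m$ be a large multiple of $2/\delta$. The input $z\in\{0,1\}^{\mathbb Z_m}$ has mean $\bar z\in\{1/2,1/2+\delta\}$.

The states are $(k,i)\in\{0,\dots,L-1\}\times\mathbb Z_m$. The reference moves to each existing state $(k\pm1,j)$ with probability $1/(4m)$ and otherwise waits, so $\nu$ is uniform. Upward moves are accepted with probability $z_{j-i}$ and downward moves with probability $1/2$. The resulting kernel is $1/2$-elliptic.

By shift symmetry, $\pi$ is uniform within each level. The level rises with probability $\bar z/4$ and falls with probability $1/8$, so $\pi(k,i)\propto(2\bar z)^k$ and $\kappa\le e^{2/3}<2$.

Couple two copies so that they attempt the same level move at each step. This preserves the order of their levels. Below the top, the squared level has mean increment at least $1/8$, so both copies are at the top within mean time $8L^2$. At the next downward move they choose the same uniform $j$. The mean coupling time is at most $8L^2+8\le10L^2$, whence $\tau\le40L^2$.

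For $f=\mathbf1_{k\ge L/2}$, we have $\pi(f)=y/(1+y)$ with $y=(2\bar z)^{L/2}$. Its two possible values differ by at least $\delta L/5>2\epsilon$. An estimate thus determines $\bar z$, which takes $\Omega(1/\delta)$ quantum queries.

As $m\to\infty$, classical queries to a random string of the given mean become independent coin flips. Detecting the bias then takes $\Omega(1/\delta^2)$ queries. **End of proof.**

### e. Continuation from imaginary tilts

**Proof of Proposition 5.** Write $\gamma=\gamma_A$. Choose $n=\mathcal O(\log(1/\epsilon))$ with $n\ge3$ and $20n2^{-n}\le\epsilon/2$. Let $s_0=\min(n,\sqrt\gamma/(1000b))$, so that $s_0\ge3$.

On the support of $P$, let $\mathcal A=\ln(F/F^T)$, which is antisymmetric and bounded by $b$. Define $\mathcal D_s(x,y)=D(x,y)e^{s\mathcal A(x,y)}$, so that $\mathcal D_{1/2}=\mathcal D$. Write $1-\mathcal D_s=H-V_s$.

*Analyticity.* Identify a function $u$ with the vector $\sqrt\pi u$. Then

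$$\langle u,V_sv\rangle=\sum_{x,y}\sqrt{FF^T}\;\overline{u(x)}v(y)\left[\sinh(s\mathcal A)+\cosh(s\mathcal A)-\cosh(\mathcal A/2)\right].$$

For $|s|\le s_0$, the first term in brackets is antisymmetric and bounded by $2s_0b$. The rest is bounded by $2s_0^2b^2$. In the antisymmetric part, replace $\overline{u(x)}v(y)$ by

$$\tfrac12\left[\overline{u(x)}(v(y)-v(x))+\overline{(u(x)-u(y))}\,v(x)\right].$$

Cauchy–Schwarz and $\sqrt{FF^T}\le(F+F^T)/2$ give

$$|\langle u,V_sv\rangle|\le\sqrt2s_0b\left(\|u\|\|H^{1/2}v\|+\|H^{1/2}u\|\|v\|\right)+2s_0^2b^2\|u\|\|v\|.$$

Consequently,

$$\|(H+\gamma)^{-1/2}V_s(H+\gamma)^{-1/2}\|\le1/200.\tag{10}$$

On the circle $|z|=\gamma/2$, we have $\|(H+\gamma)(H-z)^{-1}\|\le4$. By a Neumann series, the resolvents of $H-V_s$ and $H$ differ there by at most $1/(10\gamma)$. The spectral projector $\mathcal P_s$ of $H-V_s$ for this circle is therefore analytic in $s$, lies within $1/20$ of $|\pi\rangle\langle\pi|$, and has rank one.

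It follows that $\Psi(s)=\mathrm{tr}(\mathrm{diag}(f)\mathcal P_s)$ is analytic and bounded by $2$ for $|s|\le s_0$. Since $|\pi\rangle$ is a left and right fixed vector of $\mathcal D$, we have $\Psi(1/2)=\pi(f)$.

*Evaluation.* For real $|\theta|\le s_0$, let $S_\theta=(P/P^T)^{i\theta}S$, with phase $1$ off the support of $P$. This is a Hermitian unitary that takes $\mathcal O(1)$ oracle calls. It satisfies

$$\square_P^\dagger S_\theta\square_P=\pi^{-i\theta}\,\mathcal D_{i\theta}\,\pi^{i\theta},$$

where $\pi^{i\theta}$ is diagonal. Let $\psi_\theta$ be the leading eigenvector of this matrix. Then $\Psi(i\theta)=\langle\psi_\theta|\mathrm{diag}(f)|\psi_\theta\rangle$.

By (10) and the min-max principle, the lowest eigenvalue of $1-\mathcal D_{i\theta}$ is at most $\gamma/200$, and the others are at least $0.99\gamma$. Applying (Q2) to $(1-S_\theta)\square_P/2$ with $\delta=\sqrt\gamma/2$ gives selective phases on $\psi_\theta$ at cost $\tilde{\mathcal O}(\gamma^{-1/2})$.

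The angle between $\psi_\theta$ and $\pi^{-i\theta}|\pi\rangle$ is at most $\arcsin(1/20)$. Moreover,

$$|\langle\pi|\pi^{it}|\pi\rangle|\ge1-\tfrac{t^2}2\sum_x\pi(x)\ln^2\pi(x)\ge1-\mathcal O(t^2\log^2|\mathbb S|).$$

Hence the given initial state is connected to $\psi_0$, and then to $\psi_\theta$, through $\mathcal O(s_0\log|\mathbb S|)$ states with constant consecutive overlaps. Such a sequence can be traversed with a number of selective phases equal to its length, up to logarithmic factors [24]. Amplitude estimation [3] then evaluates $\Psi(i\theta)$ within $\epsilon'$, with failure probability at most $1/(3n)$, at cost $\tilde{\mathcal O}(\gamma^{-1/2}/\epsilon')$.

*Extrapolation.* The function $t\mapsto\Psi(is_0t/2)$ is analytic and bounded by $2$ on $|t|\le2$. This disk contains the Bernstein ellipse of parameter $3$, so the $k$-th Chebyshev coefficient is at most $4\cdot3^{-k}$ in modulus. At the target $t_0=-i/s_0$, we have $|T_k(t_0)|\le e^{k/s_0}\le(3/2)^k$. Truncating the series below degree $n$ thus causes an error of at most $6\cdot3^{-n}$ on $[-1,1]$ and at most $8\cdot2^{-n}$ at $t_0$.

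A polynomial of degree less than $n$ has Chebyshev coefficients at most twice its largest modulus on the $n$ Chebyshev nodes. Interpolating the measured values at these nodes therefore gives, at $t_0$, an error of at most

$$8\cdot2^{-n}+2ne^{n/s_0}(\epsilon'+6\cdot3^{-n})\le20n2^{-n}+2ne^{n/s_0}\epsilon'.$$

This is at most $\epsilon$ for $\epsilon'=\epsilon e^{-n/s_0}/(4n)$. Since $n/s_0\le1+1000nb/\sqrt\gamma$, the stated cost follows. **End of proof.**
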